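\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\e{\varepsilon}
\def\p{\partial}
\def\Y{\mathcal Y}
\def\E{\mathcal E}
\def\Mx{\mathcal M}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\allowdisplaybreaks

\begin{document}
\title{Blow-up of critical norms for the Ericksen-Leslie system in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study strong solutions $(u,v)$ of the Ericksen-Leslie system in $\R^3$ for the Oseen-Frank energy with arbitrary positive splay, twist and bend constants. We prove that the $L^3$ norm of $(v,\nabla u)$ is unbounded at a finite maximal existence time. This is the endpoint missing from the Serrin type criterion of Hong, Li and Xin, and we obtain the endpoint of their mixed criteria as well. The result holds in every critical Besov space with finite indices, even after adding a field in $L^2_tL^\infty_x$. If $\nabla u$ stays bounded in $L^3$, then each of these critical norms of $v$ tends to infinity.
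\end{abstract}

\maketitle

\section{\bf Introduction}

In the Ericksen-Leslie theory, a nematic liquid crystal is described by a velocity $v$ and a director $u$ with $|u|=1$. Up to a null Lagrangian, the Oseen-Frank density is
\[
W(u,\nabla u)=a|\nabla u|^2+(k_1-a)(\dv u)^2+(k_2-a)(u\cdot\curl u)^2+(k_3-a)|u\times\curl u|^2,
\]
where $k_1,k_2,k_3>0$ and $a=\min k_i$. Summing over repeated indices, put
\[
h=(I-u\otimes u)(\p_\alpha W_{p_\alpha}-W_u),\qquad \sigma_{ij}=\p_iu\cdot W_{p_j}.
\]
We consider the system of Hong, Li and Xin \cite{HLX}, which can be written as
\begin{align}
&\p_tv^i+v\cdot\nabla v^i-\Delta v^i+\p_ip=-\p_j\sigma_{ij},\qquad \dv v=0,\label{v}\\
&\p_tu+v\cdot\nabla u=h\label{u}
\end{align}
in $\R^3$. The data satisfy $v_0\in H^1$, $\dv v_0=0$, $|u_0|=1$ and $u_0-b_0\in H^2$ for a constant unit vector $b_0$. We write
\[
F=(v,\nabla u),\qquad\omega=\curl v.
\]
The system is invariant under rotations, translations and the scaling
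\begin{equation}\label{scale}
(u,v,p)\mapsto(u,\lambda v,\lambda^2p)(\lambda x,\lambda^2t).
\end{equation}

By \cite[Theorem 1]{HLX}, there is a unique strong solution on a maximal interval $[0,T^*)$, with $F\in C([0,T];H^1)\cap L^2(0,T;H^2)$ for $T<T^*$. It is smooth for $t>0$; see \cite{HM}. Let
\[
\mathcal O=\{(q,r):\ 2/q+3/r=1,\ 3<r\le\infty\},
\]
and, with time norms taken over $(T/2,T)$, set
\begin{align*}
J_1(T)&=\inf_{\mathcal O}\|v\|_{L^qL^r}+\inf_{\mathcal O}\|\nabla u\|_{L^qL^r},&
J_2(T)&=\|\omega\|_{L^1BMO}+\|\Delta u\|_{L^1L^\infty},\\
J_3(T)&=\inf_{\mathcal O}\|v\|_{L^qL^r}+\|\Delta u\|_{L^1L^\infty},&
J_4(T)&=\|\omega\|_{L^1BMO}+\inf_{\mathcal O}\|\nabla u\|_{L^qL^r}.
\end{align*}
The same theorem states that these quantities are finite for $T<T^*$, and that all four are infinite at $T=T^*$ if $T^*<\infty$.

The endpoint $(q,r)=(\infty,3)$ is not covered. For the Navier-Stokes equations it was settled by Escauriaza, Seregin and \v Sver\'ak \cite{ESS}. Seregin \cite{Se} then showed that the $L^3$ norm tends to infinity, and Gallagher, Koch and Planchon \cite{GKP} and Albritton \cite{Al} extended these two results to critical Besov spaces. Endpoint results are also known for the harmonic map flow in dimensions $n\ge4$ \cite{Wa}, and for a one-constant liquid crystal model in which a Ginzburg-Landau penalty replaces the constraint $|u|=1$ \cite{LMZ}. For the constrained system, further criteria of Beale-Kato-Majda type and logarithmic refinements are given in \cite{HW,LZ,WW}. The $L^3$ theory of Hineman and Wang \cite{HiW} for $k_1=k_2=k_3$, and of Hong and Mei \cite{HM} for unequal constants, requires the local $L^3$ norm to be \emph{small}. We remove this smallness from the blow-up criterion. As far as we know, this is new even for $k_1=k_2=k_3$.

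Fix any $m\in(3,\infty)$ and let $X=\dot B^{-1+3/m}_{m,m}(\R^3)$, with a scale invariant norm. Then $L^3\subset X\subset\dot B^{-1}_{\infty,\infty}$. Each of the spaces $L^{3,q}$ and $\dot B^{-1+3/r}_{r,q}$ with $q,r<\infty$ embeds in $X$ when $m$ is large.

\begin{defn}
For an interval $I$, let $\Y(I)=L^\infty(I;X)+L^2(I;L^\infty)$. We write $\|f\|_{\Y(I)}\le M$ if, for a.e.\ $t\in I$,
\[
f(t)=f_1+f_2,\qquad\|f_1\|_X\le M,\qquad\|f_2\|_\infty\le g(t),
\]
where $\|g\|_{L^2(I)}\le M$.
\end{defn}

Truncation at height $\|f(t)\|_r^{q/2}$ shows that $L^qL^r\subset L^\infty L^3+L^2L^\infty\subset\Y$ for $(q,r)\in\mathcal O$. Thus $\Y$ contains all the Serrin classes, including the endpoint. Sum spaces of this kind were considered for the Navier-Stokes equations by Miller \cite{Mi}.

\begin{theorem}\label{thm1}
If $T^*<\infty$, then $(v,\nabla u)\notin\Y((T^*/2,T^*))$. In particular,
\[
\limsup_{t\nearrow T^*}\big(\|v(t)\|_{L^3}+\|\nabla u(t)\|_{L^3}\big)=\infty,
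\]
and the same holds with $L^3$ replaced by $L^{3,q}$ or $\dot B^{-1+3/r}_{r,q}$ for any $q,r<\infty$.
\end{theorem}

\begin{theorem}\label{thm2}
If $T^*<\infty$ and $\nabla u\in\Y((T^*/2,T^*))$, then
\[
\lim_{t\nearrow T^*}\big(\|v(t)\|_X+\|\nabla u(t)\|_{L^3}\big)=\infty.
\]
In particular, if $\nabla u\in L^\infty(0,T^*;L^3)$, then $\|v(t)\|_X\to\infty$ and $\|v(t)\|_{L^3}\to\infty$.
\end{theorem}

\begin{theorem}\label{thm3}
Define $\bar J_i$ as $J_i$, with $\mathcal O$ replaced by $\mathcal O\cup\{(\infty,3)\}$. If $T^*<\infty$, then
\[
\bar J_1(T^*)=\bar J_2(T^*)=\bar J_3(T^*)=\bar J_4(T^*)=\infty.
\]
\end{theorem}

The proofs follow the scheme of \cite{ESS,Se}: rescale at a singular point, and show by backward uniqueness that the limit is trivial. Two obstacles are specific to liquid crystals.

The first is that the energy law controls $h$ but not $\nabla^2u$. For unequal constants, no monotonicity formula or maximum principle is available to close this gap. We prove a Liouville theorem for equilibria and deduce that $h$ controls $\nabla^2u$ linearly under a critical bound of \emph{any size} (Proposition \ref{coer}).

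The second is that (\ref{u}) is coupled in its leading part, so the uniqueness theorems for the heat operator do not apply. However, its linearization at a constant $b$ is scalar in the direction of $b$ and has no mixed derivatives involving that direction. We can therefore use Carleman weights that depend only on $x\cdot b$ and $t$.

\begin{remark}
(i) For constant $u$, Theorems \ref{thm1} and \ref{thm2} recover the results of \cite{ESS,Se,GKP,Al} for $H^1$ data.

(ii) We do not prove that $\|F(t)\|_{L^3}\to\infty$ without the side condition in Theorem \ref{thm2}. Without it, we cannot control the flux $|\nabla u|^2|v|$ in the local energy inequality.
\end{remark}

Section \ref{s2} contains the estimates for the director, Section \ref{s3} the local regularity theory, and Section \ref{s4} the uniqueness lemma. The three theorems are proved in Section \ref{s5}.

\section{\bf Estimates for the director}\label{s2}

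In this section time plays no role. Constants may always depend on $k_1,k_2,k_3$ and $m$. We denote by $\Delta_j,S_j$ the homogeneous Littlewood-Paley operators, by $\Mx$ the maximal function, by $f_D$ the mean of $f$ over $D$, and by $\varphi_s$ a standard mollifier supported in $B_s$.

For $b\in S^2$ put $P_b=I-b\otimes b$ and
\[
A^{\alpha\beta}(b)=P_bW_{p_\alpha p_\beta}(b)P_b+2k_3\delta_{\alpha\beta}\,b\otimes b,\qquad L_b=A^{\alpha\beta}(b)\p_{\alpha\beta}.
\]
Then $(A^{\alpha\beta})^T=A^{\beta\alpha}$ and $A^{\alpha\beta}\xi_\beta\cdot\xi_\alpha\ge2a|\xi|^2$. Since $u\cdot\p_{\alpha\beta}u=-\p_\alpha u\cdot\p_\beta u$,
\begin{equation}\label{h}
h=A^{\alpha\beta}(u)\p_{\alpha\beta}u+Q(u,\nabla u),
\end{equation}
where $Q$ is a polynomial, homogeneous of degree two in $\nabla u$. For $w=(w^1,w^2,0)$ we have
\begin{align*}
W(e_3,\nabla w)={}&k_3|\p_3w|^2+a(|\p_1w|^2+|\p_2w|^2)\\
&+(k_1-a)(\p_1w^1+\p_2w^2)^2+(k_2-a)(\p_1w^2-\p_2w^1)^2.
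\end{align*}
Consequently
\begin{equation}\label{split}
L_{e_3}=2k_3\p_3^2+\sum_{\alpha,\beta\le2}A^{\alpha\beta}(e_3)\p_{\alpha\beta}.
\end{equation}

We measure the director by the scale invariant seminorm
\[
[u]_D=\Big(\int_D\int_D\frac{|u(x)-u(y)|^m}{|x-y|^6}\,dx\,dy\Big)^{1/m}
\]
of $W^{3/m,m}$. On a ball $B$ it dominates the mean oscillation of $u$, and the embedding $H^2(B)\subset W^{3/m,m}(B)$ is compact. On $\R^3$ it is equivalent to the norm of $\dot B^{3/m}_{m,m}$.

\begin{lemma}\label{small}
There is $\e_1>0$ such that every $u\in H^2(B_r;S^2)$ with $[u]_{B_r}\le\e_1$ satisfies
\[
\int_{B_{r/2}}|\nabla^2u|^2\le C\int_{B_r}|h|^2+Cr^{-2}\min\Big\{r,\int_{B_r}|\nabla u|^2\Big\}.
\]
\end{lemma}

\begin{proof}
Take $r=1$, $\eta=(1-|x|)_+$ and $N=\min\{1,\int_{B_1}|\nabla u|^2\}$. Multiply (\ref{h}) by $\eta^4\Delta u$ and use the identity
\[
\p_{\alpha\beta}u^j\p_{\gamma\gamma}u^i-\p_{\beta\gamma}u^j\p_{\alpha\gamma}u^i=\p_\alpha(\p_\beta u^j\p_{\gamma\gamma}u^i)-\p_\gamma(\p_\beta u^j\p_{\alpha\gamma}u^i).
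\]
Ellipticity and Young's inequality give
\begin{equation}\label{gard}
\int\eta^4|\nabla^2u|^2\le C\int\big(\eta^4|h|^2+\eta^4|\nabla u|^4+\eta^2|\nabla u|^2\big)\le C\int\eta^4(|h|^2+|\nabla u|^4)+CN.
\end{equation}
We estimate the quartic term by Hedberg's device \cite{He}. Let $G=\Mx(\eta^2\nabla^2u)$. At a.e.\ $x\in B_1$ and for $0<s\le\eta(x)/2$,
\[
|\varphi_s*\nabla u|\le C\min\{\e_1/s,\ \eta^{-1}\Mx(\eta\nabla u)\},\qquad|\nabla u-\varphi_s*\nabla u|\le Cs\eta^{-2}G.
\]
The choice $s=\eta\min\{1/2,(\e_1/G)^{1/2}\}$ yields
\[
\eta^4|\nabla u|^4\le C\e_1^2G^2+C\min\{1,\Mx(\eta\nabla u)\}^2.
\]
By the maximal theorem, $\int\eta^4|\nabla u|^4\le C\e_1^2\int\eta^4|\nabla^2u|^2+CN$. For small $\e_1$, the first term is absorbed in (\ref{gard}).
\end{proof}

The next lemma is the Liouville theorem mentioned in the Introduction.

\begin{lemma}\label{liou}
If $u\in H^2_{loc}(\R^3;S^2)$, $h=0$ and $[u]_{\R^3}<\infty$, then $u$ is constant.
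\end{lemma}

\begin{proof}
Let $u_R=u(R\,\cdot)$ and $D=B_2\setminus B_1$. The tensor $W\delta_{ij}-\sigma_{ij}$ has trace $W$, and $\p_j(W\delta_{ij}-\sigma_{ij})=-\p_iu\cdot h=0$. Testing with $x$ times a cut-off function gives
\begin{equation}\label{poh}
\Theta(R):=\int_{B_1}|\nabla u_R|^2\le C\int_D|\nabla u_R|^2.
\end{equation}
As $R\to\infty$ we have $[u_R]_{B_3\setminus B_{1/2}}\to0$. Hence, for large $R$, Lemma \ref{small} gives
\begin{equation}\label{ann}
\int_D|\nabla^2u_R|^2\le C\min\Big\{1,\int_{B_3}|\nabla u_R|^2\Big\}.
\end{equation}
Also $u_R-(u_R)_D\to0$ in $L^2(D)$. By interpolation $\nabla u_R\to0$ in $L^2(D)$, so $\Theta(R)\to0$.

Suppose $u$ is not constant. Let $R_n$ maximize $\Theta$ on $[n,\infty)$, and put
\[
\delta_n^2=\Theta(R_n)>0,\qquad w_n=\delta_n^{-1}\big(u_{R_n}-(u_{R_n})_{B_1}\big).
\]
Then $\int_{B_1}|\nabla w_n|^2=1$, and $\int_{B_R}|\nabla w_n|^2\le R$ for $R\ge1$. Along a subsequence, $u_{R_n}$ tends a.e.\ to a constant $b\in S^2$, and $w_n\rightharpoonup w$ in $H^1_{loc}$. By (\ref{h}),
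\[
\p_\alpha\big(A^{\alpha\beta}(u_{R_n})\p_\beta w_n\big)=O(\delta_n|\nabla w_n|^2)\to0\quad\text{in }L^1_{loc}.
\]
Thus $L_bw=0$. Interior estimates give $\sup_{B_{R/2}}|\nabla w|^2\le CR^{-2}$ for all $R\ge1$, so $\nabla w=0$. By (\ref{ann}), $\nabla w_n$ is bounded in $H^1(D)$, and therefore tends to zero strongly in $L^2(D)$. This contradicts (\ref{poh}).
\end{proof}

\begin{prop}\label{coer}
Let $u\in H^2_{loc}(\R^3;S^2)$ and $\nabla u=f_1+f_2$, where $\|f_1\|_X\le M$ and $\|f_2\|_\infty\le g$. Then, for every ball $B_r$,
\[
\int_{B_r}|\nabla^2u|^2\le C(M)\int_{B_{2r}}\big(|h|^2+(r^{-2}+g^2)|\nabla u|^2\big).
\]
\end{prop}

\begin{proof}
\textbf{Step 1.} We claim that for each $K$ there is $\rho_0\in(0,1)$ such that, for $u\in H^2(B_1;S^2)$,
\[
[u]_{B_1}\le K,\quad\|h\|_{L^2(B_1)}\le1\quad\Longrightarrow\quad[u]_{B_{\rho_0}}\le\e_1.
\]
Otherwise there are such maps $u_n$ with $\rho_n(0)\to0$, where
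\[
\rho_n(x)=\sup\{s\le1-|x|:[u_n]_{B_s(x)}\le\e_1\}.
\]
The function $\rho_n$ is positive and $1$-Lipschitz in $B_1$, and equals $1-|x|$ near $\p B_1$. Let $x_n$ minimize $\rho_n(x)/(1-|x|)$, and put $s_n=\rho_n(x_n)$. The maps $\tilde u_n(y)=u_n(x_n+s_ny)$ are defined for $|y|<\ell_n:=(1-|x_n|)/s_n$, and $\ell_n\to\infty$. They satisfy
\[
[\tilde u_n]_{B_1}=\e_1,\qquad[\tilde u_n]_{B_{1/2}(y)}\le\e_1\ \text{ for }|y|\le\ell_n/2,\qquad\int_{B_{\ell_n}}|\tilde h_n|^2\le s_n\to0.
\]
By Lemma \ref{small} they are bounded in $H^2_{loc}$. A subsequential limit $\tilde u$ has $\tilde h=0$, $[\tilde u]_{\R^3}\le K$ and $[\tilde u]_{B_1}=\e_1$. This contradicts Lemma \ref{liou}.

\textbf{Step 2.} We show that $[u]_{B_4}\le K$ implies
\begin{equation}\label{lin}
\int_{B_1}|\nabla^2u|^2\le C(K)N,\qquad N:=\int_{B_4}(|h|^2+|\nabla u|^2).
\end{equation}
For $x\in B_2$ let $\rho(x)=\sup\{s\le1:[u]_{B_s(x)}\le\e_1\}$. This function is $1$-Lipschitz. Step 1, rescaled to $B_{1/(1+N)}(x)$, gives $\rho\ge\rho_0/(1+N)$.

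For each dyadic $s\le1$, choose a maximal $s/4$-separated subset $\{x_{s,i}\}$ of $\{x\in B_1:s\le\rho(x)<2s\}$. If $s<1$, the balls $B_{2s}(x_{s,i})$ have bounded overlap, and $[u]\ge\e_1$ on each. Hence there are at most $C(K)$ points for each $s$. The balls $B_{s/4}(x_{s,i})$ cover $B_1$. The balls $B_{s/2}(x_{s,i})$ have bounded overlap over all $s$ and $i$, because $s/2\le\rho\le5s/2$ on them. Lemma \ref{small} now gives
\[
\int_{B_1}|\nabla^2u|^2\le CN+C(K)\sum_{\rho_0/(2+2N)\le s\le1}s^{-2}\min\{s,N\},
\]
the sum being over dyadic $s$. It is at most $C(K)N$ both when $N\le1$ and when $N\ge1$. This proves (\ref{lin}).

\textbf{Step 3.} On any ball of radius $s$,
\begin{equation}\label{loc}
[u]_{B_s}\le C(M+sg).
\end{equation}
By scaling it suffices to take $s=1$. Write
\[
u=S_0u+\sum_{j\ge0}\Delta^{-1}\dv\Delta_jf_1+\sum_{j\ge0}\Delta^{-1}\dv\Delta_jf_2.
\]
The first term has Lipschitz constant at most $C(M+g)$. The second has $\dot B^{3/m}_{m,m}$ norm at most $CM$. The third has $C^\theta$ norm at most $Cg$ for a fixed $\theta\in(3/m,1)$. This gives (\ref{loc}).

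Finally, cover $B_r$ with bounded overlap by balls of radius $\frac14\min\{r,1/g\}$ centered in $B_r$, and apply (\ref{lin}) to each of them after scaling.
\end{proof}

\section{\bf Local energy estimates and regularity}\label{s3}

In this section we prove an $\e$-regularity theorem and two local energy bounds. Put $H=v\otimes v+\sigma$, so that $|H|\le C|F|^2$ and $p=R_iR_jH_{ij}$, where $R_i$ are the Riesz transforms.

An \emph{$M$-solution on $I$} is a smooth solution of (\ref{v})--(\ref{u}) on $\R^3\times I$ with this pressure, with $F\in C(I;H^1)$ and $\|\nabla u\|_{\Y(I)}\le M$. This notion is invariant under translations and (\ref{scale}). From now on, constants may depend on $M$. We write $Q_r(x,t)=B_r(x)\times(t-r^2,t)$ and
\[
\E(I)=\sup_{x\in\R^3}\Big(\sup_{t\in I}\int_{B_1(x)}|F|^2+\int_I\int_{B_1(x)}|\nabla F|^2\Big).
\]
By the usual interpolation, for $|I|\le2$ this quantity controls $F$ in $L^{10/3}(B_1(x)\times I)$.

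Differentiating (\ref{u}) in $x$, we find that $e=\frac12|v|^2+W$ satisfies
\begin{equation}\label{id}
(\p_t+v\cdot\nabla)e+|\nabla v|^2+|h|^2=\p_j\big(v\cdot\p_jv+W_{p_j}\cdot h-pv^j-\sigma_{ij}v^i\big).
\end{equation}
Hence, for a cut-off function $\eta(x,t)$ and any $c(t)$,
\begin{align}
\frac d{dt}\int e\eta^2+\frac12\int(|\nabla v|^2+|h|^2)\eta^2\le{}&C\int|F|^2(|\nabla\eta|^2+|\p_t\eta^2|)\label{lei}\\
&+C\int(|F|^3+|p-c||v|)|\nabla\eta^2|.\nonumber
\end{align}
For an $M$-solution, Proposition \ref{coer} turns the resulting bounds for $h$ and $\sup_t\int|\nabla u|^2$ into a bound for $\nabla^2u$ on a smaller ball, because $\int g^2\,dt\le M^2$.

We also use the standard pressure estimate: for $1<s<\infty$, $\varrho>0$ and $\langle k\rangle=(1+|k|^2)^{1/2}$,
\begin{equation}\label{pr}
\int_{B_\varrho(x)}|p-p_{B_\varrho(x)}|^s\le C(s,\varrho)\sum_{k\in\mathbb Z^3}\langle k\rangle^{-4}\int_{B_1(x+k)}|H|^s.
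\end{equation}
It holds whenever $p=R_iR_jH_{ij}$. Indeed, the part of $H$ in $B_{2\varrho}(x)$ is handled by the Calder\'on-Zygmund theorem. For the rest, one uses the bound $C|y|^{-4}$ for the gradient of the kernel, together with Jensen's inequality.

\begin{lemma}\label{smooth}
If a smooth solution satisfies $|F|\le K$ in $Q_1$, then for each $k\ge0$,
\[
|\nabla^kF|+|\nabla^k\p_tu|+|\nabla^k\p_t\omega|\le C(k,K)\quad\text{in }Q_{1/2}.
\]
\end{lemma}

\begin{proof}
All bounds below are on successively smaller cylinders. By (\ref{h}), $\p_tu$ is the sum of a bounded function and the divergence of a bounded field. Comparing $u$ with its spatial mollifications shows that it is $\frac12$-H\"older in $t$. Thus the interior $W^{2,1}_s$ estimates for parabolic systems \cite[Chapter VII]{LSU} apply to $\p_t-A^{\alpha\beta}(u)\p_{\alpha\beta}$.

Assume that $F,\dots,\nabla^kF$ are bounded in $L^s$ for every $s<\infty$. The expression $(\p_t-A^{\alpha\beta}(u)\p_{\alpha\beta})\nabla^ku$ is a polynomial in $u,F,\dots,\nabla^kF$. Hence $\nabla^{k+2}u$ is bounded in every $L^s$. Next,
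\[
(\p_t-\Delta)\omega=-\curl\dv H,
\]
and $\nabla^kH$ is bounded in every $L^s$. So $\nabla^k\omega$ is bounded in every $L^s$: it is the sum of a parabolic singular integral of a cut-off of $H$, differentiated $k$ times, and a caloric function controlled by $v$ and $H$. The equation $-\Delta v=\curl\omega$ then bounds $\nabla^{k+1}v$.

By induction, all spatial derivatives of $F$ are bounded in every $L^s$. By the equations, so are those of $\p_tu$ and $\p_t\omega$. Sobolev embedding bounds $\nabla^ku$ and $\nabla^k\omega$ pointwise. Elliptic estimates at each time bound $\nabla^kv$, and the equations bound the time derivatives.
\end{proof}

For $z=(x,t)$ set
\[
\Psi(z,r)=\Big(r^{-2}\int_{Q_r(z)}|F|^3\Big)^{1/3}+\Big(r^{-2}\int_{Q_r(z)}|p-p_{B_r(x)}|^{3/2}\Big)^{2/3}.
\]
The following analogue of the criterion in \cite{CKN} is proved by Lin's compactness method \cite{Li}.

\begin{prop}\label{eps}
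There is $\e_2=\e_2(M)>0$ such that an $M$-solution on $(t-r^2,t)$ with $\Psi(z,r)\le\e_2$ satisfies $|F|\le16/r$ in $Q_{r/2}(z)$.
\end{prop}

\begin{proof}
By (\ref{lei}) and Proposition \ref{coer}, if $\Psi(z,r)\le1$, then
\begin{equation}\label{cac}
\sup_{t-r^2/16<t'<t}\int_{B_{r/4}(x)}|F(t')|^2+\int_{Q_{r/4}(z)}|\nabla F|^2\le Cr\,\Psi(z,r)^2.
\end{equation}

\textbf{Step 1.} There are $\theta\in(0,1/8)$ and $\e>0$ such that $\Psi(z,r)\le\e$ implies $\Psi(z,\theta r)\le\frac12\Psi(z,r)$.

Fix $\theta$, and suppose that no $\e$ works. After scaling, we obtain $M$-solutions with $\delta_n=\Psi_n(0,1)\to0$ and $\Psi_n(0,\theta)>\delta_n/2$. By (\ref{cac}), $F_n/\delta_n$ is bounded in $L^\infty L^2\cap L^2H^1$ on $Q_{1/4}$. By the equations, its time derivative is bounded in $L^{3/2}W^{-1,3/2}$. The Aubin-Lions lemma and the $L^{10/3}$ bound give $F_n/\delta_n\to(\bar v,G)$ in $L^3(Q_{1/4})$ along a subsequence.

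Since $\nabla u_n$ and $\p_tu_n$ tend to zero in $L^{3/2}(Q_{1/4})$, we may assume that $u_n$ tends a.e.\ to a constant $b\in S^2$. In the limit,
\[
\dv\bar v=0,\qquad(\p_t-\Delta)\curl\bar v=0,\qquad\p_tG=L_bG.
\]
Together with the $L^\infty L^2$ bound, this gives $|\bar v|+|G|\le C$ in $Q_{1/8}$, with $C$ independent of $\theta$.

In $B_1$, split $p_n$ into $R_iR_j(1_{B_1}H_{n,ij})$ and a harmonic function. This bounds the pressure term of $\Psi_n(0,\theta)$ by $C\theta^{-4/3}\delta_n^2+C\theta^{5/3}\delta_n$. Therefore $\limsup\Psi_n(0,\theta)/\delta_n\le C\theta$, which is a contradiction for small $\theta$.

\textbf{Step 2.} Normalize $z=0$ and $r=1$. For small $\e_2$, iterating Step 1 gives $\Psi(z',s)\le C\e_2$ for all $z'\in Q_{3/4}$ and $s\le1/4$.

Let $d(x,t)=\frac34-\max\{|x|,\sqrt{-t}\}$. Fix $t_1<0$, and let $z'=(x',t')$ maximize $d|F|$ on $\overline{Q_{3/4}}\cap\{t\le t_1\}$. Suppose the maximum exceeds $4$. Then $s=1/|F(z')|<d(z')/4$, and $|F|\le2/s$ in $Q_s(z')$. Lemma \ref{smooth} gives $|\nabla F(\cdot,t')|\le Cs^{-2}$ in $B_{s/2}(x')$. Hence
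\[
\int_{B_{s/4}(x')}|F(t')|^2\ge cs,
\]
which contradicts (\ref{cac}) for small $\e_2$. So $d|F|\le4$, and the conclusion follows.
\end{proof}

Our first local energy bound adapts an idea used for the Navier-Stokes equations in \cite{SZ,WZ}.

\begin{lemma}\label{enA}
Let $(u,v)$ be an $M$-solution on $(-2,0)$. Suppose that $v$ has norm at most $M$ in $L^\infty\dot B^{-1}_{\infty,\infty}+L^2L^\infty$. Then $\E((-1,0))\le C(M)$.
\end{lemma}

\begin{proof}
Let $G=\Mx(1_{B_2(x)}\nabla F)$. There is $g$ with $\|g\|_{L^2}\le C$ such that, on $B_1(x)$ and for $0<s\le1$,
\[
|F|\le|F-\varphi_s*F|+|\varphi_s*F|\le CsG+C/s+g(t).
\]
Optimizing in $s$ gives $|F|\le C(G^{1/2}+1+g)$, and hence
\[
|F|^3\le CG^{3/2}+C(1+g^2)|F|.
\]
Fix $t_1\in(-1,0)$ and put $E(t)=\E((t,t_1))$, which is finite for $t\ge-3/2$. The last inequality gives
\[
\sup_x\int_t^{t_1}\int_{B_1(x)}|F|^3\le C(1+E(t)^{3/4}).
\]
Now use (\ref{lei}), (\ref{pr}) and Proposition \ref{coer}. For $-3/2\le t<t'\le-1$ we obtain
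\[
E(t')\le\frac C{t'-t}\big(1+E(t)^{3/4}\big)\le\frac12E(t)+\frac C{(t'-t)^4}.
\]
Iterate this along times decreasing from $-1$ to $-3/2$, with gaps in geometric progression of ratio $9/10$. This yields $E(-1)\le C$, independently of $t_1$.
\end{proof}

The second bound assumes control of $v$ at one time only. It combines Calder\'on's splitting \cite{Ca}, in the Besov form used in \cite{Al}, with Lemari\'e-Rieusset's uniformly local estimates \cite{LR}.

\begin{lemma}\label{enB}
There is $\tau=\tau(M)\in(0,1)$ with the following property. Let $(u_n,v_n)$ be $M$-solutions on $[0,\tau)$ with $\|v_n(0)\|_X+\|\nabla u_n(0)\|_3\le M$. Then $\E_n((\tau/2,\tau))\le C$ and, along a subsequence,
\[
\lim_{|x|\to\infty}\limsup_{n\to\infty}\int_{\tau/2}^\tau\int_{B_1(x)}|F_n|^3=0.
\]
\end{lemma}

\begin{proof}
We omit $n$ until the last step.

\textbf{Step 1.} Let $f_j=\Delta_jv(0)$, so that $\|f_j\|_m\le C2^{j(1-3/m)}$. For $j\ge0$, let $f_j'$ be the part of $f_j$ where $|f_j|>2^{j(1-1/m)}$. Then
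\[
\|f_j'\|_2\le C2^{-j/m},\qquad\|f_j-f_j'\|_{2m}\le C2^{j(1-2/m)}.
\]
Let $\mathbb P$ be the Leray projection, and let $\tilde\Delta_j$ be a dyadic multiplier with $\tilde\Delta_j\Delta_j=\Delta_j$. Put
\[
w_0=\sum_{j\ge0}\mathbb P\tilde\Delta_jf_j',\qquad z_0=v(0)-w_0.
\]
Both fields are divergence free. They satisfy $\|w_0\|_2\le C$ and $\|e^{t\Delta}z_0\|_{2m}\le Ct^{-1/2+1/m}$ for $t\le1$.

The latter bound is subcritical. Indeed, in the norm $\sup_{t<\tau_0}t^{1/2-1/m}\|z(t)\|_{2m}$, the bilinear term of the mild Navier-Stokes equations has norm at most $C\tau_0^\delta$, where $\delta=1/(4m)$. Kato's iteration \cite{Ka} and parabolic smoothing give a Navier-Stokes solution $z$ with datum $z_0$ on an interval $(0,\tau_0(M))$, with
\begin{equation}\label{z}
t^{1/2-1/m}\|z\|_{2m}+t^{1/2-\delta}\|z\|_\infty+t^{1-\delta}\|\nabla z\|_\infty\le C.
\end{equation}
Since $z_0\in L^2$ and $\|z\|_\infty\in L^2_t$, we also have $z\in C_tL^2\cap L^2_tH^1$. No uniform bound in this class is needed.

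\textbf{Step 2.} The difference $w=v-z$ solves
\[
\p_tw+v\cdot\nabla w-\Delta w+\nabla\pi=-\dv\sigma-w\cdot\nabla z,
\]
where $\pi=R_iR_j(w^iw^j+\sigma_{ij})+2R_iR_j(z^iw^j)$. Thus (\ref{id}) remains true with $e=\frac12|w|^2+W$ and with $(w,\pi)$ in place of $(v,p)$, provided we keep the transport velocity $v$ and add $-(w^iw^j+\sigma_{ij})\p_jz^i$ to the right side.

Put $G=(w,\nabla u)$ and, for $k\in\mathbb Z^3$,
\[
e_k(t)=\sup_{s\le t}\int_{B_1(k)}|G(s)|^2+\int_0^t\int_{B_1(k)}|\nabla G|^2,\qquad\alpha(t)=\sup_ke_k(t).
\]
Interpolation gives $\int_0^t\int_{B_1(k)}|G|^3\le Ct^{1/4}e_k^{3/2}$. Test the energy identity with $\eta^2$, where $\eta=1$ on $B_2(k)$ and $\eta$ is supported in $B_3(k)$. Apply (\ref{pr}) with $s=3/2$ to the first part of $\pi$, and with $s=2$ to the second. Each term containing $z$ is then quadratic in $G$, with coefficient $\|z\|_\infty$ or $\|\nabla z\|_\infty$. By (\ref{z}) and Proposition \ref{coer},
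\begin{equation}\label{ek}
e_k(t)\le C\int_{B_3(k)}|G(0)|^2+Ct^\delta\big(1+\alpha(t)^{1/2}\big)\sum_l\langle k-l\rangle^{-4}e_l(t).
\end{equation}
In particular $\alpha\le C+Ct^\delta(\alpha+\alpha^{3/2})$. Since $\alpha$ is continuous and $\alpha(0)\le C$, it is bounded by a constant on $[0,\tau)$ when $\tau(M)$ is small. With (\ref{z}), this bounds $\E((\tau/2,\tau))$.

\textbf{Step 3.} Decrease $\tau$ so that the coefficients of the $e_l$ in (\ref{ek}) sum to at most $1/2$. Along a subsequence, $|w_{0,n}|^2+|\nabla u_n(0)|^3$ converges weakly to a finite measure on $\R^3$. Therefore
\[
\lim_{|k|\to\infty}\limsup_n\int_{B_3(k)}|G_n(0)|^2=0.
\]
By (\ref{ek}) and Fatou's lemma, the finite number $\beta=\limsup_{|k|\to\infty}\limsup_ne_{k,n}(\tau-)$ satisfies $\beta\le\beta/2$. So $\beta=0$. This gives the required decay for $G_n$. The decay for $z_n$ follows from the same argument with measures, because $|z_n|^{2m}$ is bounded in $L^1(\R^3\times(\tau/2,\tau))$.
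\end{proof}

\section{\bf Backward uniqueness}\label{s4}

In this section we extend the uniqueness theorems of \cite{ESS} to operators of the form (\ref{split}). As in the work of Wu and Zhang \cite{WuZ} on scalar operators, one Carleman inequality suffices for backward uniqueness. Weights in one space variable, combined with an integrable transverse factor, are also used for the heat operator in \cite{LM}.

\begin{lemma}\label{bu}
Let $L$ be $L_{e_3}$ or $\Delta$. Suppose that $w$, $\p_tw$ and all their spatial derivatives are bounded on $D\times(-\tau,0)$, and that
\[
|\p_tw-Lw|\le K(|w|+|\nabla w|).
\]

(i) If $D=\{x_3>R\}$ and $w(\cdot,0)=0$, then $w=0$ on $\{x_3>R'\}\times(-\tau/2,0)$ for some $R'$.

(ii) If $D=\R^3$ and $w=0$ on $\{x_3>R\}\times(-\tau,0)$, then $w\equiv0$.
\end{lemma}

\begin{proof}
Write $x'=(x_1,x_2)$. Multiplying $w$ by $\langle x'\rangle^{-2}$ preserves the inequality, with a larger $K$. So we may assume that $w$, $\p_tw$ and their spatial derivatives are $O(\langle x'\rangle^{-2})$. Reverse time, and let $s$ be a suitable positive multiple of $x_3$. Then
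\[
|Pw|\le K(|w|+|\nabla w|),\qquad P=\p_t+\p_s^2-B.
\]
Here $B$ is a symmetric operator in $x'$ with constant coefficients, and $\langle Bf,f\rangle\ge c\|\nabla'f\|^2$. Inner products and norms are those of $L^2(dx'\,ds)$.

Let $\phi(s,t)$ be quadratic in $s$, and put $q=\phi_s^2-\phi_t$. Then $e^\phi Pe^{-\phi}=S+\mathcal A$, where
\[
S=\p_s^2-B+q,\qquad\mathcal A=\p_t-2\phi_s\p_s-\phi_{ss}.
\]
The operator $B$ commutes with $\mathcal A$. Integration by parts therefore gives
\begin{equation}\label{comm}
2\langle Sf,\mathcal Af\rangle=\frac d{dt}\langle Sf,f\rangle+\int\big(4\phi_{ss}|f_s|^2+(2q_s\phi_s-q_t)|f|^2\big).
\end{equation}
Moreover, $\|f_s\|^2+\langle Bf,f\rangle=-\langle Sf,f\rangle+\int q|f|^2$. Hence
\begin{equation}\label{grad}
\|e^\phi\nabla(e^{-\phi}f)\|^2\le C\Big(\|Sf\|\|f\|+\int(q+\phi_s^2)_+|f|^2\Big).
\end{equation}
Fix a smooth $\chi(s)$ with $\chi=0$ for $s\le1$ and $\chi=1$ for $s\ge2$.

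\emph{Proof of (i).} Let $T\le\min\{1,\tau\}$ be small, depending on $K$. We claim that if $w$ is defined on $\{s>0\}\times[T/2,T]$ and vanishes at $t=T/2$, then it vanishes on $\{s>8\}\times[T/2,3T/4]$. Finitely many translated applications of this claim prove (i).

For $\mu\ge1$ take
\[
\phi=-\frac{s^2}{8t}+\lambda(t)s,\qquad\lambda=\mu(t^{-2}-T^{-2}),\qquad f=e^\phi\chi w.
\]
The Gaussian factor makes all the integrals converge. Multiply (\ref{comm}) by $t$. Since $1+4t\phi_{ss}=0$, we get
\[
2t\langle Sf,\mathcal Af\rangle=\frac d{dt}\big(t\langle Sf,f\rangle\big)+\langle Bf,f\rangle+\int\mathcal V|f|^2,\qquad\mathcal V=2tq_s\phi_s-(tq)_t.
\]
Here $q=\lambda^2-s(\lambda'+\lambda/2t)-s^2/16t^2$. For $s\ge1$ and $T/2\le t\le T$, we compute
\begin{align*}
\mathcal V&=-2(t\lambda^2)'+s(t\lambda)''\ge6\lambda^2+2\mu st^{-3}\ge1/T,\\
q+\phi_s^2&=2\lambda^2-\lambda s/t+2\mu st^{-3}\le\mathcal V.
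\end{align*}
Thus (\ref{grad}) and $\|Sf\|\|f\|\le T\|Sf\|^2+T^{-1}\|f\|^2$ give
\[
\|e^\phi\chi w\|^2+\|e^\phi\nabla(\chi w)\|^2\le C\Big(t\|Sf\|^2+\int\mathcal V|f|^2\Big).
\]
Integrate over $[T/2,T]$, using $\|e^\phi P(\chi w)\|^2\ge\|Sf\|^2+2\langle Sf,\mathcal Af\rangle$. The boundary term at $T/2$ vanishes. The one at $T$ is $O(\mu)$, because $\lambda(T)=0$. With $C'$ independent of $\mu$, we obtain
\[
\iint e^{2\phi}\big(|\chi w|^2+|\nabla(\chi w)|^2\big)\le CT\iint e^{2\phi}|P(\chi w)|^2+C'\mu.
\]
When $CTK^2$ is small, the terms coming from $Pw$ are absorbed. The remaining terms are supported in $1\le s\le2$, where $2\phi\le12\mu/T^2$. Hence
\[
\iint e^{2\phi}|\chi w|^2\le C'e^{12\mu/T^2}.
\]
For $s>8$ and $t\le3T/4$ we have $2\phi\ge\frac{112}9\mu/T^2-s^2/2T$. Since $112/9>12$, letting $\mu\to\infty$ proves the claim.

\emph{Proof of (ii).} Fix an interior time $t_0$, and translate $s$ by an arbitrary amount. Then $w=0$ for $s\ge\ell$, with some $\ell\ge3$. Let $\zeta(t)$ be a cut-off function equal to $1$ for $|t-t_0|\le\delta$. Take
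\[
\phi=\mu\big(s^2-\ell^2\delta^{-2}(t-t_0)^2\big),\qquad f=e^\phi\chi\zeta w.
\]
On the support of $f$, and for large $\mu$,
\[
\phi_{ss}>0,\qquad2q_s\phi_s-q_t=32\mu^3s^2-2\mu\ell^2\delta^{-2}\ge\mu^3,\qquad|q|+\phi_s^2\le C\mu^2.
\]
By (\ref{comm}) and (\ref{grad}), the function $\tilde w=\chi\zeta w$ satisfies
\[
\iint e^{2\phi}(|\tilde w|^2+|\nabla\tilde w|^2)\le\frac C\mu\int\big(\|Sf\|^2+\mu^3\|f\|^2\big)\,dt\le\frac C\mu\iint e^{2\phi}|P\tilde w|^2.
\]
We absorb as before. The cut-off errors are supported where $\phi\le4\mu$. Letting $\mu\to\infty$ gives $w(\cdot,t_0)=0$ for $s>2$. Since the translation and $t_0$ were arbitrary, $w\equiv0$.
\end{proof}

\section{\bf Blow up criteria}\label{s5}

In this section we prove the three theorems. We begin with a compactness statement.

Let $0<\tau\le1$, and let $(u_n,v_n)$ be $M$-solutions on $(-\tau,0)$ with
\begin{equation}\label{a}
\sup_n\E_n((-\tau,0))<\infty.
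\end{equation}
By (\ref{pr}) and the equations, $\p_tF_n$ is bounded in $L^{3/2}W^{-1,3/2}_{loc}$ and $\p_tu_n$ is bounded in $L^{3/2}L^{3/2}_{loc}$. In particular, $F_n(0)$ is defined as a limit in distributions. By the Aubin-Lions lemma, along a subsequence,
\begin{equation}\label{conv}
\begin{aligned}
&u_n\to U\quad\text{in }C([-\tau,0];L^2_{loc}),\qquad|U|=1,\\
&F_n\to\bar F=(V,\nabla U)\quad\text{in }L^3(-\tau,0;L^3_{loc})\text{ and in }C([-\tau,0];\mathcal D').
\end{aligned}
\end{equation}

\begin{prop}\label{rig}
In addition to (\ref{a}), suppose that
\begin{gather}
\lim_{|x|\to\infty}\limsup_{n\to\infty}\int_{-\tau}^0\int_{B_1(x)}|F_n|^3=0,\label{b}\\
F_n(0)\to0\quad\text{in }\mathcal D'(\R^3).\label{c}
\end{gather}
Then some $F_n$ is bounded in $Q_r(0,0)$ for some $r>0$.
\end{prop}

\begin{proof}
Pass to a subsequence satisfying (\ref{conv}). By (\ref{c}), $V(0)=0$ and $U(0)$ is a constant unit vector. After a rotation, $U(0)=e_3$.

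\textbf{Step 1.} By (\ref{b}) and (\ref{pr}), there is $R$ such that
\[
\limsup_n\Psi_n((x,0),\sqrt\tau)<\e_2\quad\text{for }|x|\ge R.
\]
Apply Proposition \ref{eps} and Lemma \ref{smooth}, and let $n\to\infty$. With $\Omega=\curl V$, all spatial derivatives of $\bar F$, $\p_tU$ and $\p_t\Omega$ are bounded on $\{|x|>R\}\times(-\tau/16,0)$. The director and vorticity equations hold there. By (\ref{h}), $w=U-e_3$ satisfies
\[
\p_tw-L_{e_3}w=\big(A^{\alpha\beta}(U)-A^{\alpha\beta}(e_3)\big)\p_{\alpha\beta}w+Q(U,\nabla w)-V\cdot\nabla w=O(|w|+|\nabla w|).
\]
Lemma \ref{bu}(i) gives $U=e_3$ on $\{x_3>R_1\}\times(-\tau/32,0)$ for some $R_1>R$. The elastic stress vanishes on this set, so
\begin{equation}\label{vort}
\p_t\Omega-\Delta\Omega=\Omega\cdot\nabla V-V\cdot\nabla\Omega
\end{equation}
there. A second application of Lemma \ref{bu}(i) gives $\Omega=0$ on $\{x_3>R_2\}\times(-\tau/64,0)$ for some $R_2$.

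\textbf{Step 2.} By (\ref{a}) and (\ref{pr}), the measures
\[
\nu_n(J)=\int_J\int_{B_{R+2}}\big(|F_n|^{10/3}+|p_n-(p_n)_{B_{R+2}}|^{5/3}\big)
\]
on $[-\tau,0]$ have bounded mass. Let $\nu$ be a subsequential weak limit. For a.e.\ $t_0\in(-\tau/64,0)$ we have $\nu([t_0-r^2,t_0])=O(r^2)$ as $r\to0$. By H\"older's inequality,
\[
\Psi_n((x,t_0),r)\le C(\kappa_n^{3/10}+\kappa_n^{3/5}),\qquad\kappa_n=r^{-5/3}\nu_n([t_0-r^2,t_0]),
\]
for $|x|\le R+1$ and $r\le1$. Since $5/3<2$, we can fix a small $r$ for which Proposition \ref{eps} applies at all these points when $n$ is large.

Hence the bounds and equations of Step 1 hold on $\R^3\times I$, where $I=(t_0-r^2/16,t_0)\subset(-\tau/64,0)$. Lemma \ref{bu}(ii) gives $U=e_3$ on $\R^3\times I$. Then (\ref{vort}) holds on $\R^3\times I$, and the same lemma gives $\Omega=0$. For $t\in I$, the field $V(t)$ is thus bounded and harmonic, hence constant in $x$. By (\ref{b}) it vanishes.

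\textbf{Step 3.} The union of these intervals is dense in $(-\tau/64,0)$. By weak continuity, $\bar F=0$ on all of $\R^3\times(-\tau/64,0)$. Now (\ref{conv}), (\ref{pr}) and dominated convergence give $\Psi_n((0,0),\sqrt\tau/8)\to0$. Proposition \ref{eps} completes the proof.
\end{proof}

We return to the given strong solution. For the rest of the paper assume that
\begin{equation}\label{H}
T^*<\infty,\qquad\nabla u\in\Y((T^*/2,T^*)).
\end{equation}
The global form of (\ref{id}) bounds $F$ in $L^\infty L^2$, and bounds $\nabla v$ and $h$ in $L^2L^2$. Summing Proposition \ref{coer} over unit balls gives $\nabla^2u\in L^2L^2$. Hence $F\in L^3$ and $p\in L^{3/2}$ on $\R^3\times(T^*/2,T^*)$. By Proposition \ref{eps}, $F$ is bounded near time $T^*$ outside a large ball. Since $J_1(T^*)=\infty$, there is a point $x_0$ such that $F$ is unbounded in every $Q_r(x_0,T^*)$. Put
\[
F^\lambda(x,t)=\lambda F(x_0+\lambda x,T^*+\lambda^2t).
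\]
Every $F^\lambda$ is unbounded near $(0,0)$. So no sequence of these rescalings can satisfy (\ref{a}), (\ref{b}) and (\ref{c}) together.

We shall use the fact that
\begin{equation}\label{van}
f\in X\quad\Longrightarrow\quad\lambda f(x_0+\lambda\,\cdot)\to0\ \text{ in }\mathcal D'\text{ as }\lambda\to0.
\end{equation}
This is clear for bounded $f$. It follows in general because finite Littlewood-Paley sums are bounded and dense in $X$, and the norm of $X$ is scale invariant.

\begin{lemma}\label{lim}
Assume (\ref{H}), and let $v\in L^\infty\dot B^{-1}_{\infty,\infty}+L^2L^\infty$ on $(T^*/2,T^*)$. Then some sequence $F^{\lambda_n}$, with $\lambda_n\to0$, converges as in (\ref{conv}) to a limit that is not in $L^\infty(-1,0;X)$.
\end{lemma}

\begin{proof}
By Lemma \ref{enA}, every sequence $\lambda_n\to0$ satisfies (\ref{a}) with $\tau=1$, after finitely many terms are discarded. Suppose that all limits lie in $L^\infty(-1,0;X)$.

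Take one limit $\bar F$, along a sequence $\lambda_n$. By weak continuity, $f=\bar F(0)$ belongs to $X$. For fixed $\mu>0$ we have $F^{\mu\lambda_n}(0)\to\mu f(\mu\,\cdot)$. The functions $F^\lambda(0)$ are bounded in $L^2_{loc}$, and weak convergence is metrizable on such sets. By (\ref{van}) and a diagonal argument, there is a new sequence $\lambda_n\to0$ satisfying (\ref{c}).

Let $\bar F$ now denote a subsequential limit of the new sequence. By (\ref{a}),
\[
\|\bar F-\varphi_s*\bar F\|_{L^2(B_1(x)\times(-1,0))}\le Cs
\]
uniformly in $x$. Since $\bar F\in L^\infty X$, we have $\varphi_s*\bar F\in L^m(\R^3\times(-1,0))$ for each $s>0$. Hence $\|\bar F\|_{L^2(B_1(x)\times(-1,0))}\to0$ as $|x|\to\infty$. The uniform $L^{10/3}$ bound and (\ref{conv}) then give (\ref{b}). This contradicts Proposition \ref{rig}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that $F\in\Y((T^*/2,T^*))$. Then Lemma \ref{lim} applies. On $(-1,0)$, each $F^\lambda$ is the sum of a field bounded in $L^\infty X$ uniformly in $\lambda$ and a field whose $L^2L^\infty$ norm is at most
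\[
C\Big(\int_{T^*-\lambda^2}^{T^*}g^2\,dt\Big)^{1/2}\to0.
\]
So every limit lies in $L^\infty(-1,0;X)$, contrary to Lemma \ref{lim}. The remaining assertions follow from the embeddings into $X$, since $m$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that $\|v(t_n)\|_X+\|\nabla u(t_n)\|_3\le M$ for some $t_n\nearrow T^*$. Enlarge $M$ so that also $\|\nabla u\|_\Y\le M$. The bound for $F$ in $L^\infty L^2$ and the equations give $\p_tF\in L^\infty H^{-3}$. So $F(T^*)$ is the distributional limit of $F(t_n)$, and it belongs to $X$.

Take $\tau$ from Lemma \ref{enB}, and define $\lambda_n$ by $\lambda_n^2\tau=T^*-t_n$. That lemma, applied on $[-\tau,0)$, shows that a subsequence of $F^{\lambda_n}$ satisfies (\ref{a}) and (\ref{b}) on $(-\tau/2,0)$. Condition (\ref{c}) follows from (\ref{van}). This contradicts Proposition \ref{rig}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
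Since $|\nabla u|^2\le|\Delta u|$, Theorem \ref{thm1} gives $\bar J_1(T^*)=\bar J_3(T^*)=\infty$. In view of \cite{HLX}, it remains to exclude the case
\[
\nabla u\in L^\infty L^3,\qquad\omega\in L^1BMO\qquad\text{on }(T^*/2,T^*).
\]
Put $v_j=\Delta_jv$ and
\[
y_j=2^{j/2}\|v_j\|_2,\qquad Y=\sup_jy_j,\qquad\beta=\sup_j2^j\|v_j\|_\infty\le C\|\omega\|_{BMO}.
\]
We show that $Y$ is bounded on $(T^*/2,T^*)$.

Bony's decomposition and the standard commutator estimate \cite[Chapter 2]{BCD} give $\Delta_j(v\cdot\nabla v)=S_{j-1}v\cdot\nabla v_j+\mathcal R_j$, where
\[
\|\mathcal R_j\|_2\le C\sum_{|k-j|\le4}\|v_k\|_2\sum_{i\le j+4}2^i\|v_i\|_\infty+C2^j\sum_{k\ge j-4}2^{-k}\beta\|v_k\|_2.
\]
By Bernstein's inequality, $2^i\|v_i\|_\infty\le\min\{\beta,C4^iY\}$. Split the sum over $i$ at $j-N$, where $2^N\approx e+Y$. This yields
\[
2^{j/2}\|\mathcal R_j\|_2\le C4^{j-N}Y^2+C(N+1)\beta Y\le C4^j+C\beta Y\log(e+Y).
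\]
Bernstein's inequality also gives
\[
2^{j/2}\|\Delta_j\dv\sigma\|_2\le C4^j\|\sigma\|_{3/2}\le C4^j.
\]
The $L^2$ energy estimate for $v_j$ is therefore
\[
y_j'+c4^jy_j\le C4^j+C\beta Y\log(e+Y).
\]
Integrating and taking the supremum in $j$, we get
\[
Y(t)\le Y(T^*/2)+C+C\int_{T^*/2}^t\beta\,Y\log(e+Y)\,ds.
\]
The function $Y\le C\|v\|_{H^1}$ is locally bounded on $[T^*/2,T^*)$, and $\beta\in L^1$. Osgood's lemma shows that $Y$ is bounded. Hence $v\in L^\infty\dot B^{-1}_{\infty,\infty}$, and Lemma \ref{lim} applies.

Let $(V,\nabla U)$ be any limit of $F^\lambda$ as $\lambda\to0$. Then $\nabla U\in L^\infty L^3\subset L^\infty X$. The $L^1(-1,0;BMO)$ norm of the rescaled vorticity tends to zero, so $\Delta_jV=0$ for every $j$. Also $\|S_jV\|_\infty\le C2^j$ for every $j$, so $V=0$. Thus every limit lies in $L^\infty(-1,0;X)$, contrary to Lemma \ref{lim}.
\end{proof}

\end{document}
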